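\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\Bt{\widetilde{\mathcal{B}}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\ot{\widetilde{\omega}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title[Deny's theorems in noncommutative potential theory]{Deny's theorems in noncommutative potential theory: counterexamples, corrected statements and a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet space, finite-energy functional, potential, self-polar form, Schur test.}

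\begin{abstract}
In this work we re-examine Deny's embedding theorem and Deny's inequality for Dirichlet forms on C$^*$-algebras with trace, as stated by F. Cipriani and J.-L. Sauvageot. Both statements are false: they fail on $2\times2$ matrices, and no change of constant repairs them. We show that both hold, with the same hypotheses and constants, once the G.N.S. norm is replaced by the K.M.S. norm, and we derive them from one short variational argument. The original statements follow for commutative algebras, and the original embedding follows for all tracial functionals. We also determine how much extra regularity is needed for an embedding in the G.N.S. space.
\end{abstract}

\maketitle

\section{Introduction and description of the results.}

The purpose of this work is to give a short proof of the noncommutative versions of two theorems of J. Deny. It turns out that the existing statements have to be corrected first.

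In the theory of Dirichlet spaces $\F$ founded by A. Beurling and J. Deny \cite{BeDe}, a finite-energy measure $\mu$ with potential $G$ satisfies $\int |b|^2G^{-1}d\mu\le\|b\|_\F^2$. In particular $\F$ maps continuously to $L^2(\mu)$ when $G$ is bounded \cite{Den}. Later forms of these estimates are due to P. Stollmann and J. Voigt \cite{SV}, Z. Vondra\v cek \cite{Vo} and P.J. Fitzsimmons \cite{Fi}.

Dirichlet forms on a C$^*$-algebra with trace $(A,\tau)$ go back to S. Albeverio and R. H\o egh-Krohn \cite{AHK} (see also \cite{DL}, \cite{CS1}). In this setting F. Cipriani and J.-L. Sauvageot introduced finite-energy functionals $\omega$ and their potentials $G(\omega)$. The main results of their paper \cite[Theorems 4.1 and 4.5]{CS2} assert that
\begin{align}
\omega(b^*b)&\le\|G(\omega)\|\,\|b\|_\F^2\qquad b\in\F\cap A\,,\label{old1}\\
\sup_{\delta>0}\ \ot\bigl(b^*(G(\omega)+\delta)^{-1}b\bigr)&\le\|b\|_\F^2\qquad b\in\F\cap\M\,.\label{old2}
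\end{align}
Here $\M$ is the von Neumann algebra of $\tau$, $\ot$ is a canonical extension of $\omega$, and $G(\omega)$ is assumed bounded in \eqref{old1}. We refer throughout to the arXiv version of July 2012.

\emph{We do not prove \eqref{old1} and \eqref{old2} in this generality, because they are false.} Example \ref{two} refutes both on $2\times2$ matrices. Example \ref{hilbert} gives a state with bounded potential for which neither holds with any finite constant.

The obstruction lies in the choice of the norm. For $\omega=\tau(h\,\cdot)$, the correct form of \eqref{old1} is
\[
\tau(h^{1/2}b^*h^{1/2}b)\le\|G(\omega)\|\,\|b\|_\F^2\,.
\]
The left hand side is the square of the K.M.S. norm of $b$, which makes sense for any positive functional. We prove this inequality (Theorem \ref{embedding}) and the corresponding correction of \eqref{old2} (Theorem \ref{inequality}) for all Dirichlet forms and all finite-energy functionals, including singular ones.

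Both come from a single test, Proposition \ref{test}. Its first step, which represents a functional dominated by $\omega$ by a vector dominated by $G(\omega)$, is the idea behind the kernel $V$ of \cite[Proposition 4.2]{CS2}. The passage from a uniform bound on a symmetric operator to a Hilbert space bound is the principle of the Schur test and of the theorem of M.G. Krein and P. Lax \cite{Kr}, \cite{La}; for noncommutative Schur tests based on interpolation see \cite{CLR}. Here this passage is made by completing a square. As a result we need no reduction to bounded forms or to faithful normal functionals, and no factorization of completely positive maps. No result of \cite{CS2} is used.

The plan is the following. Section 2 collects the standard facts we rely on. Section 3 contains the counterexamples and two elementary lemmas on potentials. The corrected theorems are proved in Section 4, where we also recover \eqref{old1} for tracial $\omega$ and \eqref{old2} for commutative $A$. In Section 5 we show that the G.N.S. norm is controlled by a Besov norm slightly stronger than that of $\F$. The results of \cite[Sections 5 and 6]{CS2} on the carr\'e du champ and on multipliers are deduced there from \eqref{old1}; we do not decide their validity.

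\section{Dirichlet forms and self-polar forms on C$^*$-algebras}

In this section we fix the notation and state the known results to be used. Scalar products are linear in the second variable.

\subsection{Dirichlet spaces and Dirichlet algebras}

Let $A$ be a separable C$^*$-algebra and $\tau$ a densely defined, faithful, semifinite, lower semicontinuous trace on it. Write $L^2=L^2(A,\tau)$, and let $\M$ be the von Neumann algebra generated by $A$ on $L^2$, with norm $\|\cdot\|$. Elements of $L^2$ are regarded as operators affiliated with $\M$. The subscripts $h$ and $+$ denote self-adjoint and positive parts. The cone $L^2_+$ is self-polar.

\begin{defn}[Dirichlet forms]
A \emph{Dirichlet form} is a closed, densely defined, nonnegative quadratic form $(\E,\F)$ on $L^2$ with the following properties:
\begin{itemize}
\item[i)] $\F$ is stable under $x\mapsto x^*$, and $\E[x^*]=\E[x]$;
\item[ii)] $x\wedge1\in\F$ and $\E[x\wedge1]\le\E[x]$ for $x\in\F_h$, and the same holds for the forms $[x_{ij}]\mapsto\sum_{i,j}\E[x_{ij}]$ on matrices over $\F$;
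\item[iii)] $\B:=\F\cap A$ is dense in $A$ and in $\F$, where $\|x\|_\F^2:=\E[x]+\|x\|_2^2$.
\end{itemize}
\end{defn}

These are the C$^*$-Dirichlet forms of \cite{CS2}. Let $L$ be the self-adjoint operator of $\E$, and put $R_\lambda:=(\lambda+L)^{-1}$ and $\Bt:=\F\cap\M$. We use three standard facts (see \cite{AHK}, \cite{DL}, \cite{CS1}).

\begin{itemize}
\item[(D1)] Let $I\ni0$ be a closed interval and $f_I:\mathbb R\to I$ the nearest point map. Then $x\mapsto f_I(x)$ is a $1$-Lipschitz map of $L^2_h$ which preserves $\F_h$ and does not increase $\|\cdot\|_\F$. In particular $\|x_\pm\|_\F\le\|x\|_\F$.
\item[(D2)] For $\lambda>0$, the operator $\lambda R_\lambda$ preserves $L^2_+$ and acts on $\M$ as a completely positive contraction.
\item[(D3)] $\Bt$ is a $*$-algebra, and $\|ab\|_\F\le\|a\|\,\|b\|_\F+\|a\|_\F\|b\|$ for $a,b\in\Bt$.
\end{itemize}
We denote by $\C$ the norm closure of $\Bt+\mathbb C1$ in $\M$. It is the fine C$^*$-algebra of \cite{CS2} with a unit adjoined if necessary.

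\begin{lem}\label{trunc}
Let $x\in\F_h$.
\begin{itemize}
\item[i)] If the spectrum of $x$ lies in a closed interval $I\ni0$, then $x$ is a limit in $\F$ of elements of $\B_h$ with spectrum in $I$.
\item[ii)] $x\wedge n\to x$ in $\F$ as $n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
For i), choose $y_n\in\B_h$ tending to $x$ in $\F$ and set $x_n:=f_I(y_n)\in\B_h$. For ii), set $x_n:=x\wedge n$. In both cases $x_n\to x$ in $L^2$ and $\limsup\|x_n\|_\F\le\|x\|_\F$, by (D1). Hence $x_n\to x$ weakly in $\F$, and the bound on the norms makes the convergence strong.
\end{proof}

\subsection{Self-polar forms}

Let $\varphi$ be a positive functional on a C$^*$-algebra $D$. In the standard form of $D^{**}$, with conjugation $J$, let $\Omega$ be the vector of the positive cone which represents $\varphi$ (see \cite{Ara}, \cite{Haa}). The \emph{self-polar form}, or \emph{K.M.S. scalar product}, of $\varphi$ is (see \cite{Co}, \cite{Wo})
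\[
s_\varphi(a,b):=(a\Omega,Jb^*J\Omega)\,,\qquad s_\varphi[b]:=s_\varphi(b,b)\qquad a,b\in D^{**}.
\]
It is hermitian and nonnegative. Indeed $s_\varphi[b]=\|\Delta^{1/4}ebe\,\Omega\|^2$, where $e$ is the support of $\varphi$ and $\Delta$ is the modular operator of $\Omega$ for $eD^{**}e$. If $\varphi=\tau(h\,\cdot)$, then $s_\varphi(a,b)=\tau(h^{1/2}a^*h^{1/2}b)$. If $\varphi$ is a trace, then $s_\varphi(a,b)=\varphi(a^*b)$.

For $a,b\ge0$ the operators $a$ and $JbJ$ are positive and commute, so that $s_\varphi(a,b)\ge0$. Thus $s_\varphi$ is real on self-adjoint elements. Since $s_\varphi(1,b)=\varphi(b)$ and $\|a\|\pm a\ge0$ for $a=a^*$, we obtain
\begin{equation}\label{sp}
|s_\varphi(a,b)|\le\|a\|\,\varphi(b)\,,\qquad s_\varphi[a]\le\|\varphi\|\,\|a\|^2\qquad a=a^*,\quad b\ge0\,,
\end{equation}
the second bound being immediate from the definition.

\section{Finite-energy functionals, potentials and counterexamples.}

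In this section we recall the objects introduced in \cite{CS2}, disprove \eqref{old1} and \eqref{old2}, and establish the two properties of potentials needed later.

\begin{defn}[Finite-energy functionals and potentials]
A \emph{potential} is a vector $u\in\F$ such that $\langle u,b\rangle_\F\ge0$ for all $b\in\B_+$. A functional $\omega\in A^*_+$ has \emph{finite energy} if, for some constant $c$, one has $\omega(b)\le c\|b\|_\F$ on $\B_+$. By (D1), $\omega$ is then $\F$-continuous on $\B$, so there is a unique potential $G(\omega)$ with
\[
\omega(b)=\langle G(\omega),b\rangle_\F\qquad b\in\B\,.
\]
\end{defn}

For instance, if $h\in L^2_+$ and $\tau(h)<\infty$, then $\omega=\tau(h\,\cdot)$ has finite energy and $G(\omega)=(1+L)^{-1}h$. In finite dimension $\ot=\omega$.

\begin{ex}[Failure on $2\times2$ matrices]\label{two}
Let $A=\mathbb M_2(\mathbb C)$ and $\tau=\Tr$. Fix $t>0$ and put
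\[
p=e_{22}\,,\qquad h=1+2tp\,,\qquad\omega=\Tr(h\,\cdot)\,,\qquad b=e_{12}\,.
\]

a) Let $Lx=t(px+xp)$. For $x=x^*$ we have $\E[x]=2t\Tr(px^2)$ and $(x\wedge1)^2\le x^2$. The same applies at every matrix level, so $\E$ is a Dirichlet form. Since $(1+L)1=h$, the potential of $\omega$ is $G(\omega)=1$. But $b^*b=p$ and $Lb=tb$, whence
\[
\omega(b^*b)=1+2t\;>\;1+t=\|G(\omega)\|\,\|b\|_\F^2\,.
\]
This contradicts both \eqref{old1} and \eqref{old2}.

b) Let $\E=0$. Then $G(\omega)=h$, $\|b\|_\F=1$ and $\omega(b^*h^{-1}b)=1+2t$. So \eqref{old2} fails, by an arbitrarily large factor, even for the zero form.
\end{ex}

\begin{ex}[Failure with any constant]\label{hilbert}
On $\mathbb M_N(\mathbb C)$, with trace $\Tr$ and indices $0,\dots,N-1$, consider
\[
\E_N[x]:=\sum_jj\,\|[e_{jj},x]\|_2^2=\sum_{i\ne j}(i+j)|x_{ij}|^2\,.
\]
For self-adjoint $x$ and any matrix $y$, computing in an eigenbasis of $x$ gives $\|[y,x\wedge1]\|_2\le\|[y,x]\|_2$. Hence $\E_N$ is a Dirichlet form, and $\E_N[1]=0$.

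Let $v=(1,\dots,1)^T$, $h_N=vv^*$ and $\omega_N=\Tr(h_N\,\cdot)$. The potential $G_N$ of $\omega_N$ has entries $1$ on the diagonal and $(1+i+j)^{-1}$ off it. By Hilbert's inequality \cite[Chapter IX]{HLP}, the matrix $[(1+i+j)^{-1}]_{i,j\ge0}$ has norm at most $\pi$. Therefore
\[
\|G_N\|\le1+\pi\,.
\]
Let $b_N$ be the self-adjoint matrix with entries $(1+j)^{-1}$ at the places $(0,j)$ and $(j,0)$, and zero elsewhere. With $H_N:=1+\frac12+\dots+\frac1N$ we find
\begin{equation}\label{log}
\|b_N\|_\F^2=2H_N-1\,,\qquad\omega_N(b_N^*b_N)=\|b_Nv\|^2\ge|(b_Nv)_0|^2=H_N^2\,.
\end{equation}

Now let $A$ be the $c_0$-direct sum of the $\mathbb M_N(\mathbb C)$, $N\ge1$. Put $t_N=2^{-N}/N$ and
\[
\tau=\sum_Nt_N\Tr\,,\qquad\E=\sum_Nt_N\E_N\,,\qquad\omega=\sum_Nt_N\omega_N\,.
\]
On its maximal domain $\E$ is a Dirichlet form, the finitely supported elements being dense in $A$ and in $\F$. The density $\bigoplus h_N$ of $\omega$ has trace $1$ and lies in $L^2$. So $\omega$ is a finite-energy state, and its potential $\bigoplus G_N$ has norm at most $1+\pi$. Nevertheless \eqref{log} gives
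\[
\omega(b_N^*b_N)\big/\|b_N\|_\F^2\ge H_N/2\longrightarrow\infty\,.
\]
Thus the canonical map from $\B$ to the G.N.S. space of $\omega$ is not $\F$-continuous, even on self-adjoint elements. As $(G(\omega)+1)^{-1}\ge(2+\pi)^{-1}$, inequality \eqref{old2} also fails with any constant.
\end{ex}

\begin{rem}
The gap in \cite{CS2} is in Step 3 of the proof of Proposition 4.2. There $\langle V(x),V(x)\rangle_\F$ is rewritten as $(Jx\Omega,V(x)\Omega)$, whereas formula (4.3) of that paper gives $(Jx^*\Omega,V(x)\Omega)$. The resulting estimate is thus justified only for self-adjoint $x$, while the duality argument which follows needs it for all $x$. The logarithmic growth in Example \ref{hilbert} is reminiscent of the failure of the operator-valued Carleson embedding theorem \cite{NTV}.
\end{rem}

The next two lemmas are Propositions 3.7 and 3.5 of \cite{CS2}. We include their proofs, which follow the same lines.

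\begin{lem}\label{pos}
If $u$ is a potential, then $\langle u,x\rangle_\F\ge0$ for all $x\in\F_+$, and $u\ge0$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{trunc} i) with $I=[0,\infty)$. It gives $(u,y)_2=\langle u,R_1y\rangle_\F\ge0$ for all $y\in L^2_+$, so $u\in L^2_+$.
\end{proof}

\begin{lem}\label{ext}
A finite-energy functional $\omega$ extends to a positive functional $\ot$ on $\C$ such that $\ot(1)=\|\omega\|$ and $\ot(b)=\langle G(\omega),b\rangle_\F$ for $b\in\Bt$.
\end{lem}

\begin{proof}
The functional $\langle G(\omega),\cdot\rangle_\F$ is positive on $\Bt$ by Lemma \ref{pos}. By Lemma \ref{trunc} i) with $I=[-\|b\|,\|b\|]$, its modulus at $b\in\Bt_h$ is at most $\|\omega\|\,\|b\|$. It therefore extends to a positive functional of norm $\|\omega\|$ on the norm closure of $\Bt$. If this algebra does not contain $1$, take the canonical extension to $\C$.
\end{proof}

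\section{Deny's embedding and Deny's inequality in the K.M.S. norm.}

In this section we prove the corrected forms of \eqref{old1} and \eqref{old2}.

\begin{thm}[Deny's embedding theorem]\label{embedding}
Let $\omega\in A^*_+$ be a finite-energy functional with bounded potential. Then
\begin{equation}\label{new1}
s_\omega[b]\le\|G(\omega)\|\,\|b\|_\F^2\qquad b\in\B\,.
\end{equation}
Hence the canonical map from $\B$ to the Hilbert space of $(A,s_\omega)$ extends to $\F$, with norm at most $\|G(\omega)\|^{1/2}$.
\end{thm}

The theorem is a direct application of the following test.

\begin{prop}\label{test}
Let $G$ be a potential and let $X$ be either $\B_h$ or $\Bt_h$. Let $s$ be a nonnegative symmetric bilinear form on $X$, and $K\subseteq X$ a set containing a positive multiple of each element of $X$. Assume that
\begin{itemize}
\item[i)] $\sup_{a\in K}s(a,a)<\infty$;
\item[ii)] $|s(a,b)|\le\langle G,b\rangle_\F$ for all $a\in K$ and $b\in X_+$;
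\item[iii)] every $u\in\F_h$ with $-G\le u\le G$ lies in the closure of $K$ in $\F$.
\end{itemize}
Then $s(b,b)\le\|b\|_\F^2$ for all $b\in X$.
\end{prop}

\begin{proof}
Fix $0<r<1$ and set
\[
\Phi(b):=r\,s(b,b)-\|b\|_\F^2\,,\qquad m:=\sup_{a\in K}\Phi(a)\,.
\]
By i), $m$ is finite. Let $a\in K$. Writing $b=b_+-b_-$, we get from ii) and (D1) that $|s(a,b)|\le2\|G\|_\F\|b\|_\F$ for $b\in X$. So there is $u\in\F_h$ such that $s(a,b)=\langle u,b\rangle_\F$ for all $b\in X$. By ii) the vectors $G\pm u$ are potentials, hence positive by Lemma \ref{pos}. By iii) there are $c_n\in K$ with $c_n\to u$ in $\F$.

Expanding the squares, one checks that
\[
\Phi(b)-\Phi(a)=r\,s(b-a,b-a)+\|a-ru\|_\F^2-\|b-ru\|_\F^2\qquad b\in X\,.
\]
The first two terms on the right are nonnegative, so the choice $b=rc_n$ gives
\[
\Phi(a)\le r^2\Phi(c_n)+r^2\|c_n-u\|_\F^2\le r^2m+o(1)\,.
\]
Thus $m\le r^2m$, that is $m\le0$. By homogeneity $\Phi\le0$ on all of $X$. Let $r\to1$.
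\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Put $G=G(\omega)$ and $g=\|G\|$. We may assume $g>0$, since otherwise $\omega=0$. Take
\[
X=\B_h\,,\qquad s=g^{-1}s_\omega\,,\qquad K=\{a\in\B_h:\|a\|\le g\}\,.
\]
Conditions i) and ii) follow from \eqref{sp}, and iii) from Lemma \ref{trunc} i) with $I=[-g,g]$. This proves \eqref{new1} on $\B_h$. Both $s_\omega$ and $\langle\cdot,\cdot\rangle_\F$ are real on $\B_h$, so for $b=b_1+ib_2$ with $b_1,b_2\in\B_h$ each side of \eqref{new1} is the sum of its values at $b_1$ and $b_2$.
\end{proof}

\begin{rem}
The symmetric position of the density is forced. In Example \ref{two} a), the quantity $\Tr(h^\theta b^*h^{1-\theta}b)$ equals $(1+2t)^\theta$ for $b=e_{12}$ and $(1+2t)^{1-\theta}$ for $b=e_{21}$. These are both at most $\|G(\omega)\|\,\|b\|_\F^2=1+t$ for all $t>0$ only when $\theta=1/2$.
\end{rem}

We turn to Deny's inequality. Let $\omega$ be any finite-energy functional, so that $G=G(\omega)$ may be unbounded. Fix $\delta>0$ and put
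\[
k:=(G+\delta)^{-1/2}\,,\qquad g_n:=(G\wedge n+\delta)^{1/2}\,.
\]
Since $G\wedge n\in\Bt$, the $g_n^{\pm1}$ belong to $\C$, and so does the norm limit $k$ of the $g_n^{-1}$. The next lemma gives a meaning to $\ot(k^{-1}\cdot k^{-1})$; it is obvious when $G$ is bounded.

\begin{lem}\label{weight}
The limit $\omega_\delta(x):=\lim_n\ot(g_nxg_n)$ exists for all $x\in\C$. It defines a positive functional such that
\[
\omega_\delta(1)=\|G\|_\F^2+\delta\|\omega\|\,,\qquad\omega_\delta(kxk)=\ot(x)\qquad x\in\C\,.
\]
\end{lem}

\begin{proof}
Let $\eta$ be the cyclic vector of the G.N.S. representation of $\ot$. By Lemmas \ref{trunc} ii) and \ref{ext}, $\ot(G\wedge n)$ increases to $\|G\|_\F^2$. Functional calculus gives, for $n\ge l$,
\[
(g_n-g_l)^2\le G\wedge n-G\wedge l\,,\qquad(1-kg_n)^2\le n^{-1}(G\wedge n)\,.
\]
Apply $\ot$ to these inequalities. The first shows that $g_n\eta$ converges to a vector $\xi$, and the second that $k\xi=\eta$. So $\omega_\delta=(\xi,\cdot\,\xi)$ has the stated properties.
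\end{proof}

For $c=kbk$ the lemma gives
\begin{equation}\label{gns}
\omega_\delta(c^*c)=\ot\bigl(b^*(G+\delta)^{-1}b\bigr)\,.
\end{equation}
So \eqref{old2} is a claim about the G.N.S. norm of $kbk$ with respect to $\omega_\delta$. Again it is the K.M.S. norm which obeys the bound.

\begin{thm}[Deny's inequality]\label{inequality}
For every finite-energy functional $\omega\in A^*_+$ and every $\delta>0$,
\begin{equation}\label{new2}
s_{\omega_\delta}\bigl[(G(\omega)+\delta)^{-1/2}\,b\,(G(\omega)+\delta)^{-1/2}\bigr]\le\|b\|_\F^2\qquad b\in\Bt\,.
\end{equation}
If $G(\omega)$ is bounded and $b=G(\omega)$, equality is reached in the limit $\delta\to0$.
\end{thm}

\begin{proof}
As before it suffices to treat self-adjoint $b$. Take
\[
X=\Bt_h\,,\qquad s(a,b)=s_{\omega_\delta}(kak,kbk)\,,\qquad K=\{a\in\Bt_h:\|kak\|\le1\}\,.
\]
For $a\in K$ and $b\in X_+$, \eqref{sp} gives $s(a,a)\le\omega_\delta(1)$ and
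\[
|s(a,b)|\le\omega_\delta(kbk)=\ot(b)=\langle G,b\rangle_\F\,.
\]
These are i) and ii) of Proposition \ref{test}. For iii), let $u\in\F_h$ with $-G\le u\le G$. Then $v=(G+u)/2$ and $w=(G-u)/2$ lie between $0$ and $G$. The elements $a_n:=v\wedge n-w\wedge n$ of $\Bt_h$ tend to $u$ in $\F$, by Lemma \ref{trunc} ii). They satisfy $-G\le a_n\le G$, so that $\pm ka_nk\le kGk\le1$ and $a_n\in K$. This proves \eqref{new2}.

If $G$ is bounded and $c=kGk$, expanding $s_{\omega_\delta}[c-1]\ge0$ gives
\[
s_{\omega_\delta}[c]\ge2\,\omega_\delta(c)-\omega_\delta(1)=\|G\|_\F^2-\delta\|\omega\|\,.\qedhere
\]
\end{proof}

\begin{rem}
For $\omega=\Tr(h\,\cdot)$ on a matrix algebra, \eqref{new2} reads $\Tr(\gamma b^*\gamma b)\le\|b\|_\F^2$, where $\gamma=k(k^{-1}hk^{-1})^{1/2}k$. This is the geometric mean of $h$ and $(G+\delta)^{-1}$ in the sense of W. Pusz and S.L. Woronowicz \cite{PW}.
\end{rem}

\begin{cor}
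Inequality \eqref{old1} holds as stated whenever $\omega$ is a trace. Both \eqref{old1} and \eqref{old2} hold as stated whenever $A$ is commutative.
\end{cor}

\begin{proof}
For a trace $\varphi$ one has $s_\varphi[b]=\varphi(b^*b)$. If $A$ is commutative, so is $\C$, and $\omega$ and $\omega_\delta$ are traces. Apply the two theorems and \eqref{gns}.
\end{proof}

\section{Estimates in the G.N.S. norm.}

In this last section we show what remains of \eqref{old1} for a general functional. For $j\ge0$, let $P_j$ be the spectral projection of $1+L$ for the interval $[2^j,2^{j+1})$. The norm $\|b\|_\F$ is equivalent to the $\ell^2$ norm of the sequence $(2^{j/2}\|P_jb\|_2)_j$. The G.N.S. norm is controlled by the $\ell^1$ norm of the same sequence.

\begin{prop}\label{besov}
Let $\omega\in A^*_+$ be a finite-energy functional with bounded potential. Then
\begin{equation}\label{new3}
\ot(b^*b)^{1/2}\le3\,\|G(\omega)\|^{1/2}\sum_{j\ge0}2^{j/2}\|P_jb\|_2\qquad b\in\Bt\,.
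\end{equation}
In particular, for $\theta>1/2$ and $b\in\B\cap D(L^\theta)$,
\[
\omega(b^*b)\le\frac9{1-2^{1-2\theta}}\,\|G(\omega)\|\,\|(1+L)^\theta b\|_2^2\,.
\]
\end{prop}

\begin{proof}
Put $G=G(\omega)$, $g=\|G\|$ and $\D:=\{y\in D(L):y,Ly\in\M\}\subseteq\Bt$. By (D2), $\D=R_\lambda(L^2\cap\M)$ for every $\lambda>0$, so $\D$ is a core for $L$.

Let $y\in\D$, $\lambda\ge1$ and $x=(\lambda+L)y$. The Kadison--Schwarz inequality for $\lambda R_\lambda$ and the identity $R_1-R_\lambda=(\lambda-1)R_1R_\lambda$ give
\[
\lambda\,y^*y\le R_\lambda(x^*x)\le R_1(x^*x)\,.
\]
Applying $\ot$, we obtain $\lambda\,\ot(y^*y)\le\tau(Gx^*x)\le g\|x\|_2^2$. Hence the seminorm $q(y):=\ot(y^*y)^{1/2}$ on $\D$ extends to a seminorm on $D(L)$, continuous for the graph norm, with
\[
q(y)\le(g/\lambda)^{1/2}\|(\lambda+L)y\|_2\qquad y\in D(L)\,,\quad\lambda\ge1\,.
\]
The choice $\lambda=2^j$ gives $q(P_jy)\le3g^{1/2}2^{j/2}\|P_jy\|_2$. Since $y=\sum_jP_jy$ in the graph norm, \eqref{new3} holds on $\D$.

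For $b\in\Bt$, let $S$ be the right hand side of \eqref{new3} and $b_n:=nR_nb\in\D$. As $\|P_jb_n\|_2\le\|P_jb\|_2$, we have $q(b_n)\le S$. By (D2) and (D3) the sequence $b^*b_n$ is bounded in $\F$. It tends to $b^*b$ in $L^2$, hence weakly in $\F$. By the Cauchy--Schwarz inequality,
\[
\ot(b^*b)=\lim_n\ot(b^*b_n)\le\ot(b^*b)^{1/2}S\,,
\]
which is \eqref{new3}. The last assertion follows from the Cauchy--Schwarz inequality applied to the sum over $j$.
\end{proof}

\begin{rem}
The $\ell^1$ norm in \eqref{new3} cannot be replaced by an $\ell^p$ norm with $p>1$, whatever the constant. On the algebra $\mathbb M_N(\mathbb C)$ of Example \ref{hilbert}, the matrix units $e_{0i}$ and $e_{i0}$ are eigenvectors of $1+L$ with eigenvalue $1+i$. So $2^j\|P_jb_N\|_2^2\le2$ for all $j$, and $P_jb_N=0$ for $2^j>N$. The $\ell^p$ norm is therefore $O((\log N)^{1/p})$, while $\|G_N\|\le1+\pi$ and $\omega_N(b_N^*b_N)^{1/2}\ge\log N$.
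\end{rem}

\end{document}
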